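\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{\tfrac12}
\def\proofend{\hfill$\square$}

\begin{document}

\title{Modified Inertia as an Alternative to Dark Matter:\\
Tests of Causality and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Snowmass 2001 report on early Universe cosmology left open the possibility that a modified law of inertia (MOND) could replace dark matter. The standard obstruction, due to Milgrom, concerns time-local laws with a Galilei invariant action. We consider nonrelativistic laws with arbitrary nonlinearity and memory, assuming neither an action nor boost invariance. We prove that causality and a lower bound on the energy exclude MOND under either of two further conditions. The first is that a body behaves as Newton predicts when it is stopped suddenly. The second is that its inertia is bounded and that it has a definite momentum and angular momentum on each circular orbit. In the second case the circular-orbit law must derive from a convex function, and the only possible interpolating function is a constant. A converse construction shows that convexity is essentially the only restriction. The introduction summarizes the results in four questions.
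\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

A quarter of a century after Albrecht, Frieman and Trodden \cite{AFT} put the identity of the dark matter first on their list of open questions, it has still been seen only through its gravity. Their report also discussed the leading alternative, modified Newtonian dynamics (MOND) \cite{M83}, described there as a change in the law of inertia at small accelerations. It noted that MOND had resisted attempts to derive it from a deeper theory, and suggested that conflicts with basic principles were partly to blame.

That suggestion was not a theorem, and the principles named have not closed the question. There are now laws of inertia, nonlocal in time, which give MOND rotation curves, respect the universality of free fall, and conserve momentum, angular momentum and energy \cite{M22}. They are of particular interest because the standard modified-gravity versions of MOND are in tension with Solar System data \cite{DHF}, while these laws predict much smaller effects there \cite{M23}. Modified inertia remains one of the options in the current survey of the field \cite{White}.

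Here we show that there is an obstruction which applies to nonlocal laws as well. It comes from causality and stability. Section \ref{Inertia} reviews earlier work and states our assumptions, Section \ref{Speeds} treats general motions, Section \ref{Circles} treats circular orbits, and Section \ref{Left} describes what is not excluded. The results, all of which concern causal and stable laws, answer the following questions.

\begin{itemize}

\item {\bf Can a weak force accelerate a body faster than Newton's law allows?} Not if the body is Newtonian when stopped suddenly (Theorem 1). There is then no deep-MOND limit.

\item {\bf Could the inertia be reduced on circular orbits alone?} Not if sudden kicks are Newtonian and each orbit has a definite momentum and angular momentum. A single orbit with reduced inertia would supply unlimited work (Theorem 2).

\item {\bf Can the inertia on circular orbits be a function of the acceleration at all?} Only a constant one, if the inertia is bounded and each orbit has a definite momentum and angular momentum (Theorem 3). This is our main result. It does not use the Newtonian limit.

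\item {\bf Which circular-orbit laws are allowed?} Up to conditions of smoothness, strictness and parity, exactly those which derive from a convex function of speed and angular velocity (Theorems 2 and 4).

\end{itemize}

\section{Modified Inertia}
\label{Inertia}

\subsection{Overview}

MOND asks that the force needed to hold a body of mass $m$ on a circular orbit with acceleration $a$ be
\be
F=m\,\mu(a)\,a ,
\label{mond}
\ee
where $\mu\to1$ for $a\gg a_0$, $\mu\simeq a/a_0$ for $a\ll a_0$, and $a_0\simeq1.2\times10^{-10}\,{\rm m\,s^{-2}}$. If (\ref{mond}) is imposed at each instant on every motion, momentum is not conserved \cite{Felten}.

The closest earlier result to ours is Milgrom's theorem \cite{M94}: a Galilei invariant action which contains only the constant $a_0$, and has both the Newtonian and the deep-MOND limits, must be nonlocal in time. He stressed that nonlocal laws need not have the instabilities of higher-derivative ones, examples of which are found in \cite{Costa}. Nonlocality is also natural if inertia comes from a medium such as the vacuum \cite{M99}. The explicit models of \cite{M22} are defined in Fourier space and involve the whole trajectory at once. That paper raises, and leaves open, the question of whether they can be made causal.

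Our methods have precedents in other fields. We use the notion of passivity from systems theory \cite{Willems}. Testing a law with memory by combining very slow and very fast processes is standard in viscoelasticity \cite{Coleman,DelPiero}, and particular idealized devices with variable inertia are known to generate energy \cite{Jeltsema}. The passage from inequalities on cycles to a convex function is due to Rockafellar \cite{Rock}. What we add is the application to a general law of inertia. In particular, the conservation laws allow steadily rotating orbits to be treated as equilibrium states, and the resulting convexity is incompatible with an acceleration scale.

\subsection{The basic requirements}

The body is at rest at the origin, with no force on it, for $t\le0$. If there is a preferred frame we work in that frame. A {\em motion} is a continuous, piecewise smooth velocity ${\bf v}(t)$, with acceleration ${\bf a}=\dot{\bf v}$. A {\em law of inertia} assigns to each motion the force ${\bf F}(t)$ needed to produce it. We take ${\bf F}$ to be locally integrable, so that a finite jump in acceleration does not need an impulsive force. A motion up to some time, together with its force, is a {\em history}. The impulse and the work supplied are
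\be
{\bf P}(t)=\int_0^t{\bf F}\,ds ,\qquad W(t)=\int_0^t{\bf F}\cdot{\bf v}\,ds .
\ee

{\bf (H1) Causality:} The force up to time $t$ depends only on the motion up to time $t$.

{\bf (H2) Stability:} There is a finite $E_0\ge0$ such that $W(t)\ge-E_0$ for every history.

Thus a body initially at rest is not an unlimited source of work. This holds if the law is obtained by eliminating hidden degrees of freedom from a theory whose energy is conserved and bounded below. For a medium in thermal equilibrium it expresses the second law \cite{PW}. Dissipation is allowed.

Suppose, as is usual in MOND, that $m$ and $a_0$ are the only dimensional constants. Then the rescaling
\be
{\bf x}(t)\to\lambda^2\,{\bf x}(t/\lambda)
\label{scale}
\ee
preserves accelerations and forces, multiplies speeds by $\lambda$, and multiplies work by $\lambda^2$. Any negative work could be made arbitrarily large, so in this case (H2) holds with $E_0=0$ if it holds at all.

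A {\em kick} continues a history ending at time $t$ with the constant acceleration ${\bm\Delta}/\delta$ for a time $\delta$. It ends with velocity ${\bf v}_f={\bf v}(t)+{\bm\Delta}$.

{\bf (H3) Response to kicks:} There is a real constant $m_*$ with the following property. For every history and every ${\bm\Delta}$, the impulse ${\bf P}$ stays bounded during the kick as $\delta\to0$, and
\be
\liminf_{\delta\to0}\int_t^{t+\delta}{\bf F}\cdot({\bf v}_f-{\bf v})\,ds\ \ge\ \half m_*|{\bm\Delta}|^2 .
\label{kick}
\ee

The integral is the energy returned by the body, seen from the frame in which it ends at rest. We will use two cases. We say that {\em kicks are Newtonian} if $\int|{\bf F}-m{\bf a}|\,ds\to0$ over the kick. This is the statement that Newton's law is recovered at high acceleration whatever the past, and it gives (H3) with $m_*=m$. We say that {\em inertia is bounded} if $\int|{\bf F}|\,ds\le M|{\bm\Delta}|+o(1)$ for some fixed $M$, however large. This much weaker condition gives (H3) with $m_*=-2M$.

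\section{Speed Limits and Galaxies}
\label{Speeds}

Our first result is elementary. A body which could be accelerated cheaply and then stopped abruptly would return more energy than it was given. Causality prevents the law from anticipating the stop.

{\bf Theorem 1.} {\em If (H1)--(H3) hold with $m_*>0$, then every history satisfies}
\be
\half m_*|{\bf v}(t)|^2\le W(t)+E_0 ,\qquad
m_*|{\bf v}(t)|\le\int_0^t|{\bf F}|\,ds+\sqrt{2m_*E_0} .
\label{limit}
\ee

{\em Proof.} At time $t$ apply a kick with ${\bm\Delta}=-{\bf v}(t)$, so that ${\bf v}_f=0$. By (H1) this leaves $W(t)$ unchanged. By (H2) and (\ref{kick}),
\[
-E_0\le W(t+\delta)\le W(t)-\half m_*|{\bf v}(t)|^2+o(1) ,
\]
which gives the first inequality. Now let $w=W+E_0+\epsilon$ with $\epsilon>0$. The first inequality gives $\dot w\le|{\bf F}|\sqrt{2w/m_*}$, so $d\sqrt{2m_*w}/dt\le|{\bf F}|$. Integrate, use $m_*|{\bf v}|\le\sqrt{2m_*w}$, and let $\epsilon\to0$. \proofend

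One may instead take the force as the input and require the motion to depend only on its past, as in \cite{M22}. Suppose the velocity responds in the Newtonian way during a sudden impulse. The constant force $-m{\bf v}(t)/\delta$, applied for a time $\delta$, then does work tending to $-\half m|{\bf v}(t)|^2$. The same proof gives (\ref{limit}) with $m_*=m$.

{\bf The deep-MOND limit:} A MOND law of inertia is required to have ${\bf F}\to0$ on each fixed motion as $a_0\to\infty$ \cite{M94}. If $m$ and $a_0$ are the only constants, then $E_0=0$ and $m_*/m$ is a pure number. Theorem 1 gives $\int|{\bf F}|\,ds\ge m_*|{\bf v}|$ for every $a_0$, so the force cannot tend to zero in the mean. It is enough that a sudden stop return some fixed fraction of the Newtonian kinetic energy.

{\bf Mass discrepancies:} Consider bodies with $m_*=m$ and $E_0=0$ which start at rest and attract one another by Newtonian gravity. Let $E_{\rm grav}<0$ be their potential energy, $E_{\rm kin}=\sum\half m_i|{\bf v}_i|^2$, and $E_{\rm in}$ the net work done on them by other forces. The total work is $E_{\rm grav}(0)-E_{\rm grav}(t)+E_{\rm in}$. Summing the first inequality in (\ref{limit}) over the bodies gives
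\be
\frac{2E_{\rm kin}}{|E_{\rm grav}|}\le2+\frac{2E_{\rm in}}{|E_{\rm grav}|} .
\ee
The left side is the ratio of the Newtonian virial mass to the true mass. Collapse and cooling, for which $E_{\rm in}\le0$, therefore cannot produce a discrepancy above two. The discrepancies which MOND is meant to explain reach ten and more \cite{FM}.

{\bf How much acausality would be needed?} Suppose the force at time $t$ may depend on the motion up to $t+\tau$. Suppose also that $|{\bf F}-m{\bf a}|\le\kappa ma_0$ on all motions, and that the total work is at least $-E_0$ on motions which end at rest. (For $\mu=a/(a+a_0)$, the bound holds on circular orbits with $\kappa=1$.)

Take a motion which reaches speed $v$ at time $t$ and then coasts, and stop it with a kick at $t+\tau$. The stop does not affect $W(t)$. The work done after $t$ is at most $-\half mv^2+\kappa ma_0v(\tau+\delta/2)$. Letting $\delta\to0$,
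\be
\tau\ \ge\ \frac{\half mv^2-W(t)-E_0}{\kappa ma_0v} .
\ee
If the acceleration is in the deep-MOND regime, so that $W(t)\ll mv^2$, and $E_0=0$, the right side is close to $v/2\kappa a_0$. For $v=200$ km/s this is $26/\kappa$ million years. Since $v$ is arbitrary, no finite $\tau$ suffices.

\section{Circular Orbits and Rotation Curves}
\label{Circles}

\subsection{Overview}

Theorem 1 leaves two natural ways out. Rotation curves test only circular motion, so the law might behave differently on a straight line. Also, if inertia is acquired from a medium, a body in the deep-MOND regime might offer little resistance even to a sudden kick. We now address both.

Consider motions in the plane normal to $\hat{\bf z}$. Write ${\bf v}=V{\bf e}$, where ${\bf e}$ is a unit vector turning at the rate $\omega$, and put ${\bf n}=\hat{\bf z}\times{\bf e}$. We allow $V$ to have either sign. We will need only motions with $V$ continuous and $\omega$ piecewise constant. Let ${\bf J}=\int_0^t{\bf x}\times{\bf F}\,ds$, and define
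\be
p={\bf P}\cdot{\bf e},\qquad S=\hat{\bf z}\cdot({\bf J}-{\bf x}\times{\bf P}) .
\ee
Thus $S$ is the angular momentum supplied, taken about the present position of the body. It vanishes for Newton's law. It is continuous, and $\dot S=-V\,{\bf P}\cdot{\bf n}$.

Since $d{\bf v}={\bf e}\,dV+V\omega\,{\bf n}\,dt$, we have ${\bf P}\cdot d{\bf v}=p\,dV-\omega\,dS$. Two integrations by parts in $W=\int{\bf v}\cdot d{\bf P}$ give the identity
\be
W=Vp+\omega S-A,\qquad A(t)=\int_0^t(p\,dV+S\,d\omega) ,
\label{identity}
\ee
which holds for every law. A jump in $\omega$ contributes $S$ times the jump to $A$. On a circular orbit $V$ and $\omega$ are constant, and so is $A$.

Fix $0<a_1\le\infty$, and let ${\cal O}$ be the set of pairs $(V,\omega)$ with $0<|V\omega|<a_1$. We may take $a_1\ll a_0$ if we wish to make assumptions only about the deep-MOND regime.

{\bf (H4) Definite orbits:} Let the body be kept on an orbit in ${\cal O}$ after any planar history. Then ${\bf P}$ stays bounded, and the long-time averages of $p$ and $S$ converge to values $\bar p(V,\omega)$ and $\bar S(V,\omega)$ which do not depend on that history.

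In words, the impulse and torque supplied are retained as momentum and angular momentum, and the mean values of these are properties of the orbit. Oscillations about the mean need not decay.

Because ${\bf F}\cdot{\bf n}=d({\bf P}\cdot{\bf n})/dt+\omega p$, the mean of ${\bf F}\cdot{\bf n}$ is $\omega\bar p$. The function $\mu$ measured by rotation curves is therefore given by
\be
\bar p(V,\omega)=m\,\mu(V,\omega)\,V .
\ee
For now $\mu$ may depend on $V$ and $\omega$ separately. Since $(V,{\bf e})$ and $(-V,-{\bf e})$ describe the same motion, $\bar p$ is odd in $V$ and $\bar S$ is even.

\subsection{Convexity}

Recall that $y$ is a {\em subgradient} of $\Psi$ at $z$ if $\Psi(z')\ge\Psi(z)+y\cdot(z'-z)$ for all $z'$. Where $\Psi$ is differentiable, $y$ is its gradient.

{\bf Theorem 2.} {\em If (H1)--(H4) hold, there is a finite convex function $\Psi$ on the whole $(V,\omega)$ plane which has
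\be
y(z)=\bigl((m\mu-m_*)V,\ \bar S\,\bigr)
\ee
as a subgradient at each $z=(V,\omega)$ in ${\cal O}$. Moreover $m\mu\ge m_*$ on ${\cal O}$. In particular, $\mu\ge1$ if kicks are Newtonian.}

{\em Proof.} We first describe a transfer from an orbit $z=(V,\omega)$ to an orbit $z'=(V',\omega')$, both in ${\cal O}$. Put $\Delta V=V'-V$ and $\Delta\omega=\omega'-\omega$, and fix $\epsilon>0$. Keep the body on $z$. By (H4) there are arbitrarily late times $t$ at which
\[
p(t)\Delta V+S(t)\Delta\omega\ \ge\ \bar p(z)\Delta V+\bar S(z)\Delta\omega-\epsilon .
\]
At such a time set the turning rate to zero, apply a kick with ${\bm\Delta}=\Delta V\,{\bf e}$, and then set the turning rate to $\omega'$. By (H1) the earlier force is unaffected.

During the kick, an integration by parts gives
\[
\int p\,dV=p(t)\Delta V+\int_t^{t+\delta}{\bf F}\cdot({\bf v}_f-{\bf v})\,ds .
\]
The two jumps of the turning rate contribute $-\omega S(t)+\omega'S(t+\delta)$ to $A$. This equals $S(t)\Delta\omega+O(\delta)$, because ${\bf P}$, and hence $\dot S$, is bounded during the kick. By (\ref{kick}), for small enough $\delta$ the change in $A$ is at least
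\be
\bar p(z)\Delta V+\bar S(z)\Delta\omega+\half m_*(\Delta V)^2-2\epsilon
= y(z)\cdot(z'-z)+\half m_*(V'^2-V^2)-2\epsilon .
\label{transfer}
\ee
Such a transfer can be made after any planar history ending on $z$.

Next take a cycle $z_0,z_1,\dots,z_n=z_0$ in ${\cal O}$. We claim that
\be
\sigma\equiv\sum_{k=0}^{n-1}y(z_k)\cdot(z_{k+1}-z_k)\le0 .
\label{cycle}
\ee
Suppose $\sigma>0$, and choose $\epsilon=\sigma/4n$. Bring the body from rest to $z_0$ and take it round the cycle $N$ times. The terms $\half m_*(V'^2-V^2)$ in (\ref{transfer}) cancel over a cycle, so $A$ increases by at least $N\sigma/2$. Finally wait on $z_0$ until $Vp+\omega S$ is at most its mean value plus $\epsilon$. Then (\ref{identity}) gives $W\le C-N\sigma/2$, with $C$ independent of $N$. This contradicts (H2) and proves (\ref{cycle}).

We now use Rockafellar's construction \cite{Rock}. Fix $z_0\in{\cal O}$, and for any point $z$ of the plane define
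\[
\Psi(z)=\sup\sum_{k=0}^{n}y(z_k)\cdot(z_{k+1}-z_k) ,
\]
where $z_{n+1}=z$ and the supremum is over $n\ge0$ and $z_1,\dots,z_n\in{\cal O}$. As a supremum of affine functions, $\Psi$ is convex and never $-\infty$. For $z\in{\cal O}$, closing the chain and using (\ref{cycle}) gives $\Psi(z)\le y(z)\cdot(z-z_0)<\infty$. The convex hull of ${\cal O}$ contains both axes and so is the whole plane. Hence $\Psi$ is finite everywhere. Adding $z\in{\cal O}$ to the chain as one more link gives $\Psi(z')\ge\Psi(z)+y(z)\cdot(z'-z)$, as required.

Finally, for the cycle made of $(V,\omega)$ and $(-V,\omega)$ we have $\sigma=4(m_*-m\mu)V^2$. So (\ref{cycle}) gives $m\mu\ge m_*$. \proofend

This last cycle is easy to picture. The body circles for a while, its velocity is suddenly reversed, and it goes on turning in the same sense on an adjacent circle. If kicks are Newtonian and $\mu<1$, suitably timed reversals release, in the long run, an energy of at least $2m(1-\mu)V^2$ each.

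\subsection{The interpolating function}

{\bf Theorem 3.} {\em Suppose (H1)--(H4) hold, with $m_*$ any real number. If on ${\cal O}$ the function $\mu$ depends only on the acceleration $|V\omega|$, then it is constant on $(0,a_1)$.}

{\em Proof.} Let $\Psi$ be given by Theorem 2. It is finite and convex on the plane, and hence continuous. A convex function of one variable is the integral of any choice of its subgradients. Applying this in $V$ at fixed $\omega$, we find for $V,\omega>0$ and $V\omega<a_1$ that
\be
\Psi(V,\omega)=\Psi(0,\omega)+V^2g(V\omega),\qquad
g(a)=\frac1{a^2}\int_0^a\bigl(m\mu(u)-m_*\bigr)u\,du .
\label{form}
\ee
Take $a,b\in(0,a_1)$ and $0<s<1$. For every $V>0$,
\[
\Bigl(sV,\frac{a}{sV}\Bigr)=s\Bigl(V,\frac bV\Bigr)+(1-s)\,(0,\omega_*),
\qquad \omega_*=\frac{a/s-sb}{(1-s)V} .
\]
Convexity and (\ref{form}) therefore give
\[
s^2V^2g(a)+\Psi\Bigl(0,\frac a{sV}\Bigr)\ \le\
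sV^2g(b)+s\,\Psi\Bigl(0,\frac bV\Bigr)+(1-s)\Psi(0,\omega_*) .
\]
As $V\to\infty$, all three values of $\Psi$ tend to $\Psi(0,0)$. Dividing by $sV^2$, we obtain $s\,g(a)\le g(b)$. Let $s\to1$ and exchange $a$ and $b$. It follows that $g$ is a constant $c$.

By (\ref{form}), $\Psi$ is then differentiable in $V$ in this region, with derivative $2cV$. This must equal the subgradient $(m\mu-m_*)V$. Hence $m\mu=m_*+2c$. \proofend

The theorem excludes every MOND interpolating function. It also excludes the pure deep-MOND law $\mu=a/a_0$, and even laws in which the inertia grows at low acceleration. The recently proposed mixed theories \cite{M26} share the modification between gravity and inertia, and have $\mu\propto a^\eta$ at small $a$, with $0\le\eta\le1$. Only $\eta=0$, which is pure modified gravity, is compatible with (H1)--(H4).

{\bf Are large speeds needed?} Not if $m$ and $a_0$ are the only constants. Theorem 3 uses stability only through (\ref{cycle}), so a nonconstant $\mu$ gives some finite cycle with $\sigma>0$. The rescaling (\ref{scale}) multiplies $\sigma$ by $\lambda^2$, and moves the cycle to speeds as low as we please.

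For an example, take $\bar p=mV^2\omega/a_0$ and $\bar S=mV^3/3a_0$ for $V,\omega>0$. These are the derivatives of the deep-MOND circular-orbit Lagrangian $mV^3\omega/3a_0$. The orbits $(V,\omega)$ and $(2V,\omega/4)$ have the same $\bar p$, and the cycle between them has
\be
\sigma=\frac74\,mV^2\,\frac{V\omega}{a_0}+m_*V^2 .
\ee
This is positive even if the body offers no resistance at all to kicks.

\subsection{Which laws are allowed?}

Our assumptions do not force Newton's law. The following converse shows that Theorem 2 is essentially the best possible.

{\bf Theorem 4.} {\em Let $\Psi(V,\omega)$ be smooth and even in each argument, with Hessian between two positive multiples of the identity. Then there is a law with Newtonian kicks which satisfies (H1)--(H4), with $E_0=0$ and $a_1=\infty$, and has}
\be
m(\mu-1)V=\partial_V\Psi,\qquad \bar S=\partial_\omega\Psi .
\ee

{\em Proof.} The Legendre transform $U$ of $\Psi$ has the same three properties as $\Psi$, and $\nabla U$ is the inverse of $\nabla\Psi$. Introduce hidden vectors ${\bf Q}$ and ${\bm\Sigma}$, and let ${\cal U}=U(|{\bf Q}|,|{\bm\Sigma}|)$. Since $U$ is even and convex, ${\cal U}$ is smooth and is smallest at the origin. The vector ${\bf u}=\partial{\cal U}/\partial{\bf Q}$ is a nonnegative multiple of ${\bf Q}$, and ${\bm\Omega}=\partial{\cal U}/\partial{\bm\Sigma}$ is a multiple of ${\bm\Sigma}$. For a constant $\gamma>0$ define the law by
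\be
{\bf F}=m{\bf a}+\dot{\bf Q},\qquad
\dot{\bf Q}={\bm\Omega}\times{\bf Q}+\gamma({\bf v}-{\bf u}),\qquad
\dot{\bm\Sigma}=-{\bf v}\times{\bf Q},
\label{model}
\ee
with ${\bf Q}={\bm\Sigma}=0$ at $t=0$.

We have $d|{\bf Q}|/dt\le\gamma|{\bf v}|$ and $|\dot{\bm\Sigma}|\le|{\bf v}||{\bf Q}|$. So the solution exists for all time, and (H1) holds. The same bounds keep $\dot{\bf Q}$ bounded during a kick, so kicks are Newtonian.

Using ${\bf u}\cdot({\bm\Omega}\times{\bf Q})=0$ and ${\bf v}\cdot({\bm\Omega}\times{\bf Q})={\bm\Omega}\cdot\dot{\bm\Sigma}$, we find
\be
{\bf v}\cdot\dot{\bf Q}=\dot{\cal U}+\gamma|{\bf v}-{\bf u}|^2 .
\label{balance}
\ee
Hence $W\ge\half m|{\bf v}|^2\ge0$, which is (H2).

For planar motions ${\bf Q}$ stays in the plane. Since ${\bf P}=m{\bf v}+{\bf Q}$, we also have ${\bm\Sigma}=S\hat{\bf z}$. On a circular orbit the variables $({\bf Q}\cdot{\bf e},{\bf Q}\cdot{\bf n},S)$ obey an autonomous system. The function
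\[
\Lambda={\cal U}-{\bf v}\cdot{\bf Q}-\omega S
\]
tends to infinity with these variables. By (\ref{balance}) and $\dot S=-V{\bf Q}\cdot{\bf n}$, it obeys $\dot\Lambda=-\gamma|{\bf v}-{\bf u}|^2$. Every solution is therefore bounded, and by LaSalle's invariance principle \cite{LaSalle} it approaches the largest invariant set on which ${\bf u}={\bf v}$.

On that set ${\bf Q}$ is a nonzero multiple of ${\bf e}$. So $0=d({\bf Q}\cdot{\bf n})/dt=(\Omega_z-\omega)\,{\bf Q}\cdot{\bf e}$, which gives $\Omega_z=\omega$. Thus $\nabla U({\bf Q}\cdot{\bf e},S)=(V,\omega)$, and the set is the single point with $({\bf Q}\cdot{\bf e},S)=\nabla\Psi(V,\omega)$. As $p=mV+{\bf Q}\cdot{\bf e}$, this proves (H4) with the stated values. \proofend

These laws have a preferred frame, and all of them increase the inertia. They make rotation speeds in a given gravitational field lower than Newtonian, so they would call for more dark matter.

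\section{Can One Really Exclude Modified Inertia?}
\label{Left}

The results rest on their hypotheses, and we close by describing what lies outside them.

{\bf Unstable or acausal laws:} The instantaneous law (\ref{mond}) is causal and has Newtonian kicks, so by Theorem 1 it is unstable. The models of \cite{M22} do not assume causality, and we do not claim that they are inconsistent. Our answer to the question raised there is that any causal version with Newtonian kicks and the deep-MOND limit would be an unlimited source of work.

{\bf Permanent memory:} The formal limits $a_0\to0$ and $a_0\to\infty$ are not enough for our conclusions. Let $a_i$ be the acceleration with which the body first leaves rest, and set ${\bf F}=m\mu(a_i){\bf a}$ ever after. This law has both limits on motions with $a_i\ne0$, and it satisfies (H1)--(H3) with $m_*=0$. It violates (H4), since the rotation speed depends on the remote past. Some condition such as $m_*>0$ or (H4) is thus needed. A medium which absorbs angular momentum may also violate (H4), although Theorem 1 still applies to it if $m_*>0$.

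{\bf Higher derivatives:} Laws in which a jump of the acceleration needs an impulsive force are outside our definition. Theorem 1 extends to them if the body can always be stopped smoothly with a return of energy arbitrarily close to $\half m_*|{\bf v}|^2$ or greater, since its proof uses nothing else. We have not extended Theorems 2 and 3 to them.

{\bf Modified gravity:} We have assumed nonrelativistic motion, unlimited time for experiments, and an inertia determined by the body's own trajectory. Theories which change the gravitational field, such as \cite{BM}, keep Newton's law of inertia and are not constrained by our arguments. They have to be tested by observation.

\end{document}
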